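\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[OT2,T1]{fontenc}
\usepackage[margin=28mm]{geometry}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bZ}{\mathbb{Z}}\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bF}{\mathbb{F}}\newcommand{\bP}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\rA}{\mathsf{A}}\newcommand{\rB}{\mathsf{B}}
\newcommand{\rC}{\mathsf{C}}\newcommand{\rD}{\mathsf{D}}
\newcommand{\rF}{\mathsf{F}}
\newcommand{\GL}{{\rm GL}}\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Gal}{{\rm Gal}}\newcommand{\sgn}{{\rm sgn}}
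\newcommand{\gen}[1]{\langle #1\rangle}

\title[Stably birational classification of tori via cubes]
{Stably birational classification of algebraic tori of dimensions three and four via affine cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hoshi and Yamasaki classified the algebraic tori of dimensions $3$ and $4$ up to stable birational equivalence by extensive computations in GAP. We prove this classification by hand, starting from the earlier published results on rationality in these dimensions. First, taking fixed points of a flabby resolution shows that the splitting field is a stably birational invariant of the indecomposable tori that are not stably rational. Second, when the splitting group is a $2$-group, the flabby class depends only on an affine action on a cube over $\bF_2$. Third, the irreducible tori of type $\rF_4$ are determined by their nonzero flabby classes up to one quadratic twist. We obtain the $13$ and $128$ nontrivial weak classes, the criterion for stable birational equivalence, and an explanation of its five exceptions.
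\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{S1}

We begin with the notions of rationality that we need.

\begin{definition}
Two integral varieties $V,V'$ over a field $k$ are {\it stably birationally $k$-equivalent}, written $V\approx V'$, if $V\times\bP^m$ and $V'\times\bP^n$ are birational for some $m,n$. The variety $V$ is {\it stably $k$-rational} if $V\approx{\rm Spec}\,k$. It is {\it retract $k$-rational} if its identity map factors rationally through a projective space.
\end{definition}

Let $T$ be a $k$-torus split by a finite Galois extension with group $G$. It is determined by its character lattice $\widehat T$, or by the dual $G$-lattice $N$ of cocharacters. We work with $N$.

Two $G$-lattices are {\it similar} if they become isomorphic after permutation lattices are added. A lattice is {\it invertible} if it is a direct summand of a permutation lattice. It is {\it flabby} (resp.\ {\it coflabby}) if $\widehat H^{-1}$ (resp.\ $H^1$) of every subgroup vanishes on it. There is an exact sequence $0\to\widehat T\to P\to F\to0$ with $P$ permutation and $F$ flabby, and the similarity class of $F$ is the {\it flabby class} of $T$.

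\begin{theorem}[{Endo and Miyata \cite{EM73}, Voskresenskii \cite{Vos74}, Saltman \cite{Sal84}}]
Two tori split by the same extension are stably birationally $k$-equivalent if and only if their flabby classes are equal. For infinite $k$, a torus is retract $k$-rational if and only if its flabby class is invertible.
\end{theorem}

\begin{definition}[{Hoshi and Yamasaki \cite{HY}}]
A similarity class of $G$-lattices and one of $G'$-lattices are {\it weakly equivalent} if their inflations to some subdirect product of $G$ and $G'$ are equal. Tori are {\it weakly equivalent} if their flabby classes are.
\end{definition}

We write $C_n$, $D_n$, $A_n$, $S_n$ for the cyclic, dihedral, alternating and symmetric groups, with $|D_n|=2n$. Root systems and root lattices are written $\rA_n$, $\rD_n$, etc., and $^*$ denotes the dual lattice. We use the following known results in small dimensions.

\begin{theorem}[{Voskresenskii \cite{Vos67}, Kunyavskii \cite{Kun90}}]\label{thVK}
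Tori of dimension at most $2$ are rational. In dimension $3$, a nonzero flabby class is not invertible. The flabby class is nonzero when $N=\rD_3^*$ and $G\simeq C_4\times C_2$ is generated by $-1$ and a rotation of order $4$.
\end{theorem}

\begin{theorem}[{Hoshi and Yamasaki \cite[Theorem 1.9, Table 4]{HY17}}]\label{thHY}
Among the conjugacy classes of finite subgroups of $\GL(4,\bZ)$, exactly $7$ give a nonzero invertible flabby class and exactly $216$ give a noninvertible one. Of the latter, $47$ are $\bQ$-irreducible subgroups of the Weyl group $W(\rF_4)$. These are the entries in the crystal systems $32$ and $33$.
\end{theorem}

\begin{theorem}[{Tahara \cite{Tah71}, Dade \cite{Dad65}}]\label{thDade}
A finite subgroup of $\GL(3,\bZ)$ or $\GL(4,\bZ)$ with indecomposable lattice is conjugate to a group of isometries of one of
\[
\bZ^3,\ \rD_3,\ \rD_3^*,\ \bZ^4,\ \rA_2\oplus\rA_2,\ \rA_2\otimes\rA_2,\ \rA_4,\ \rA_4^*,\ \rD_4^*.
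\]
\end{theorem}

Our aim is a short proof of the following results, which are due to Hoshi and Yamasaki \cite{HY}. As there, weak classes are counted on the level of lattices. The classes that occur over a given field depend on its Galois extensions.

\begin{theorem}[{Main theorem 1, cf.\ \cite[Main theorems 1, 3]{HY}}]\label{main1}
The tori of dimension $3$ $($resp.\ $4)$ that are not stably rational form exactly $13$ $($resp.\ $128)$ weak classes. They are distributed as in Table $1$.
\end{theorem}

\begin{center}\small
Table 1: the nonzero weak classes ($E$ is an elementary abelian $2$-group)\\[1mm]
\begin{tabular}{cllcc}
Family & Groups & The class is given by & $\dim 3$ & $\dim 4$\\\hline
I & $\bQ$-reducible $2$-groups & a cube (Proposition \ref{propI}) & $6$ & $38$\\
II & $A_4\times E$, $S_4\times E$ & quadratic characters (Proposition \ref{propII}) & $7$ & $17$\\
III & $C_3^2$ normal & one character (Proposition \ref{propIII}) & $0$ & $19$\\
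IV & retract rational & $N$ (Proposition \ref{propIV}) & $0$ & $7$\\
V & other irreducible in $W(\rF_4)$ & $N$ up to a twist (Section \ref{S8}) & $0$ & $47$
\end{tabular}
\end{center}

\begin{theorem}[{Main theorem 2, cf.\ \cite[Main theorems 2, 4, 5]{HY}}]\label{main2}
Let $T,T'$ be $k$-tori of dimension $3$ or $4$ which are not stably rational and have indecomposable lattices. Let $L,L'$ be their minimal splitting fields. Consider the conditions:
\begin{enumerate}
\item $T\approx T'$;
\item $L=L'$, and $T_K$, $T'_K$ are weakly equivalent for all $k\subset K\subset L$;
\item $L=L'$, and $T_K$, $T'_K$ are weakly equivalent for all $k\subset K\subset L$ such that $T_K$ is not stably $K$-rational.
\end{enumerate}
Then $(1)\Rightarrow(2)\Leftrightarrow(3)$. In dimension $3$ it suffices to take $[K:k]\leq2$ in $(2)$.

The implication $(2)\Rightarrow(1)$ holds except for five conjugacy classes in $\GL(4,\bZ)$. They are $C_3\rtimes C_8$, $Q_8\times C_3$ and three overgroups of $C_3\rtimes C_8$ of orders $48$, $96$, $192$. In these cases $(1)$ holds if and only if $T\simeq T'$. The tori $T'$ satisfying $(2)$ then form $2,2,4,2,2$ isomorphism classes respectively, and these are distinguished by their lattices modulo $3,2,6,3,3$ respectively.
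\end{theorem}

\begin{corollary}\label{cor}
Each nonzero weak class in dimension $3$ or $4$ determines a finite group $G$. The stably birational classes in it are indexed by a Galois extension $L/k$ with group $G$ and a coset of the stabilizer in $\Aut(G)$ of the data in Table $1$.
\end{corollary}

\begin{theorem}[{Main theorem 3, cf.\ \cite[Main theorem 6]{HY}}]\label{main3}
Let $T$ be a torus of dimension $4$ which is retract but not stably rational. Its splitting group is $C_3\rtimes C_8$ or lies in $S_5\times\{\pm1\}$. Let $T'$ be the twist of $T$ by the quadratic character of $C_3\rtimes C_8$ $($resp.\ by the sign of $S_5)$. Then $T\times T'$ is stably rational and $T\not\approx T'$.
\end{theorem}

\begin{theorem}[{Main theorem 4, cf.\ \cite[Main theorem 7]{HY}}]\label{main4}
Let $T$ be a torus of any dimension, split by $L$, in one of the $128$ weak classes. Then $T\approx T''$ for a torus $T''$ of dimension $3$ or $4$ with indecomposable lattice. The minimal splitting field of $T''$ is determined by $T$ and lies in $L$.
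\end{theorem}

\begin{remark}[Scope]
We use no result of \cite{HY} and no machine computation. Theorem \ref{thHY}, the starting point of \cite{HY} as well, was obtained by computer. We use only its numbers $7$ and $47$. Beyond the statements above, \cite{HY} tabulates for each group its GAP label, the number $\lambda$ of cosets in Corollary \ref{cor}, and a short list of degrees $[K:k]$ that suffice in Theorem \ref{main2}. We derive $\lambda$ and the degrees in dimension $3$. In dimension $4$ we determine the equivalence relation, and so the stabilizers, explicitly, but we do not recompute these numerical tables.
\end{remark}

In \cite{HY}, classes are separated by computing cohomology over all subgroups of subdirect products. They are identified by a search for unimodular intertwining matrices. Here the identifications come from isomorphisms of lattices and three constructions (Propositions \ref{cube}, \ref{twist} and \ref{propIII}). Most separations come from a formula for one cohomology group, applied to subgroups of order $4$ and $8$.

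Several of our tools have a history. The covers of Section \ref{S2} are the coflasque resolutions of Colliot-Th\'el\`ene and Sansuc \cite{CTS77}, which we also apply to finite modules. Discarding $p$-adic permutation summands is Kunyavskii's method \cite{Kun90}, developed in \cite[Section 7]{HY}, where the ranks in Lemma \ref{eleven} appear. Lemma \ref{glue} is a standard local-global argument, in the spirit of Bessenrodt and Le Bruyn \cite{BL91}. The lattices of cubes are the weight lattices of type $\rD_n$; for the rationality of the generic tori of this type see Cortella and Kunyavskii \cite{CK00}. Lemire treats the seven retract rational cases without a computer in \cite{Lem15}, and constructs toric models and flabby resolutions for Dade's groups in \cite{Lem26}. We know of no other proof of the classification.

The paper is arranged as follows. Sections \ref{S2} and \ref{S3} contain the general tools, and Section \ref{S4} treats family I. Section \ref{S5} shows that the five families are exhaustive and that the splitting field is an invariant. Sections \ref{S6}--\ref{S8} treat the other families, and Section \ref{S9} deduces the main theorems.

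\section{Covers and stably birational invariants}\label{S2}

Let $G$ be a finite group and $A$ a finitely generated $G$-module. A {\it cover} of $A$ is a map $P\to A$ from a permutation lattice such that $P^H\to A^H$ is onto for all $H\leq G$. Its kernel $C$ is coflabby. Every map from a permutation lattice to $A$ lifts to $P$. By Schanuel's argument, the similarity class $c(A)$ of $C$ depends only on $A$. For a cocharacter lattice $N$, the dual of $C$ represents the flabby class, so we may work with $c(N)$.

Call a lattice {\it planar} if it is a sum of lattices induced from lattices of rank at most $2$. The following facts are standard (see \cite[Section 1]{CTS77}, \cite[Chapter 2]{Lor05}).
\begin{enumerate}
\item[(C1)] The class $c$ is additive and commutes with restriction, inflation and induction. By Theorem \ref{thVK} it vanishes on planar lattices. Dually, a planar lattice embeds in a permutation lattice with permutation cokernel.
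\item[(C2)] If $0\to P\to\widetilde N\to N\to0$ is exact and $P$ is permutation, then $c(\widetilde N)=c(N)$.
\item[(C3)] The class $c(N)$ is invertible if and only if it is {\it invertible at} each prime $p$, meaning that $C\otimes\bZ_p$ is a permutation lattice for a Sylow $p$-subgroup. This holds if that subgroup is cyclic \cite[Theorem 1.5]{EM75}. It also holds if $N\otimes\bZ_p$ is a summand of the completion of a planar lattice.
\item[(C4)] The group $\Sha(H):=\widehat H^{-1}(H,C)={\rm Coker}(H_1(H,P)\to H_1(H,A))$ depends only on the weak class of $c(A)|_H$.
\end{enumerate}
We freely use the Krull--Schmidt theorem over $\bZ_p$, and the fact that transitive permutation lattices of a $p$-group are indecomposable over $\bZ_p$.

Two $G$-lattices $N,N'$ are {\it locally equivalent} if $c(N)|_H$ and $c(N')|_H$ are weakly equivalent for all $H\leq G$. This is condition (2) of Theorem \ref{main2}. Quadratic characters are written additively, as elements of $G^\vee={\rm Hom}(G,\bF_2)$, and $N\otimes\chi$ is the twist of $N$ by $(-1)^\chi$.

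\begin{lemma}\label{fixed}
Let $U\lhd G$. The class $c(N)$ is inflated from $G/U$ if and only if $c(N)=c(N^U)$.
\end{lemma}
\begin{proof}
Taking $U$-invariants preserves permutation lattices, so it acts on similarity classes. It fixes exactly the classes inflated from $G/U$. If $P\to N$ is a cover with kernel $C$, then $P^U\to N^U$ is a cover with kernel $C^U$.
\end{proof}

Since $(C^U)^{U'}=C^{UU'}$, there is a largest such $U$. We call the class {\it faithful} if this $U$ is trivial. Two classes are thus weakly equivalent exactly when the faithful classes from which they are inflated correspond under an isomorphism of groups.

\begin{lemma}\label{glue}
Let $D_0\subset D$ and $D_0'\subset D'$ be $G$-lattices, both inclusions having $2$-power index. Let $f:D\to D'$ be an injective $G$-map such that $f(D)\subset D'$ and $f(D_0)\subset D_0'$ have odd index. Then $D\oplus D_0'\simeq D'\oplus D_0$.
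\end{lemma}
\begin{proof}
The sequence $0\to D_0\to D\oplus D_0'\to D'\to0$ is split exact after localization at any prime. So it is exact and its extension class vanishes.
\end{proof}

\begin{lemma}\label{brauer}
Let $R\leq G$ be a $p$-group and let $g$ be a $p'$-element normalizing it. For lattices with $N^R=0$, the Brauer character of $g$ on the coinvariants $N_R$, taken modulo $\bZ$, depends only on $c(N)$. It is zero if $c(N)=0$.
\end{lemma}
\begin{proof}
A cover gives an exact sequence $0\to N_R\to\widehat H^0(R,C)\to\widehat H^0(R,P)\to0$. For any permutation lattice $P$, the group $\widehat H^0(R,P)$ is a sum of cyclic groups whose generators are permuted by $g$. So its Brauer character is an integer.
\end{proof}

\begin{lemma}\label{eleven}
Let $(p,n)=(2,3)$ or $(3,2)$. Let $R=C_p^n$ act diagonally by $p$-th roots of unity on $N=\bZ[\zeta_p]^n+\bZ x$, where $x=(1,\dots,1)/(1-\zeta_p)$. Suppose that $c(N)$ is invariant under $\Aut(R)$. Then $N$ has a cover whose kernel $C$ has rank $11$ and is such that $C\otimes\bZ_p$ has no nonzero permutation summand. Moreover ${\rm rank}\,C^R=n+1$.
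\end{lemma}
\begin{proof}
The orbits of $x$ and of the basis vectors $e_i$ give a cover $P$. The character of its kernel $C$ is the regular character plus $n$ trivial ones, so $C$ has rank $11$.

An invariant form $C\to\bZ_p$ extends to an invariant form $P\to\bQ_p$. Let $a$ and $a_i$ be its values on the orbits of $x$ and $e_i$. The relations $x-g_ix=e_i$ and $px\in\bZ[\zeta_p]^n$ give $a_i,pa\in\bZ_p$. The orbit sums span $C^R$, and their values $p^na$ and $pa_i$ lie in $p\bZ_p$. Hence $C\otimes\bZ_p$ has no trivial summand.

Write $C\otimes\bZ_p=C_0\oplus Q$ with $Q$ a maximal permutation summand. The lattice $C_0$ depends only on $c(N)$, so its character is $\Aut(R)$-invariant. The nontrivial characters of $R$ form one orbit and occur once in $C$. So one of $C_0$, $Q$ has trivial action, and is therefore zero. If $C_0=0$, then $Q$ has rank prime to $p$ and has a trivial summand. Hence $Q=0$.
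\end{proof}

\section{Cubes and the lattice of type $\rF_4$}\label{S3}

\begin{definition}
Let $G$ act on $\bZ^Y$ by signed permutations. The {\it cube} of this action is $X=\{\pm\frac12\}^Y$, and its lattice is $N_X=\bZ^Y+\bZ X$. We regard $X$ as an affine $G$-space over $\bF_2[Y]$ by reducing differences modulo $2$. Cubes of dimensions $1$ and $2$ are {\it segments} and {\it squares}. We write $X\sim X'$ if there are affine $G$-maps $X\to X'$ and $X'\to X$.
\end{definition}

For $H\leq G$ let $\cS_X(H)$ be the group of $\chi\in H^\vee$ such that some affine function $\ell:X\to\bF_2$ satisfies $\ell(hx)=\ell(x)+\chi(h)$. Up to a constant, $\ell$ is the sum of the coordinates in an $H$-stable subset of $Y$. In particular a coordinate $y$ gives a character $\alpha_y$ of its stabilizer $G_y$.

An affine $G$-map $X\to X'$ exists if and only if $\alpha_{y'}\in\cS_X(G_{y'})$ for all coordinates $y'$ of $X'$. So $X\sim X'$ if and only if $\cS_X=\cS_{X'}$, and it is enough to check this on the coordinate stabilizers of both cubes. We write $\cS$ for $\cS_X$, and $\cS(H)^\perp\leq H$ for the common kernel of the characters in $\cS(H)$.

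\begin{proposition}\label{cube}
{\rm (1)} If $X\sim X'$, then $c(N_X)=c(N_{X'})$.

{\rm (2)} For $N_X$, the group $\Sha(H)$ is the quotient of $\cS(H)^\perp$ by the subgroup generated by the elements $h^2$ $(h\in H)$ and the elements of $H$ that fix a vertex of $X$.
\end{proposition}
\begin{proof}
The vectors $\pm e_y$ and the vertices give a cover of $N_X$, because the signs of an $H$-fixed vector outside $\bZ^Y$ define an $H$-fixed vertex. An element of the kernel is determined by its component $\xi\in\bZ[X]$ and the image $\eta\in\bZ[Y]$ of its other component under $\pm e_y\mapsto y$. The only conditions are that $\xi$ has even degree $2m$ and that $\eta\equiv\sum\xi_xx\pmod2$.

Let $\widetilde X=\bF_2[Y]\sqcup X$ be the vector space in which $X$ is an affine hyperplane. Then $\bZ[Y]\oplus\bZ[X]\to\widetilde X$ is a cover. Put $\mathbf1=\sum_yy$. Modulo $2$, the vector $\sum\xi_xx\in\bZ^Y$ differs by $m\mathbf1$ from the same sum taken in $\widetilde X$. So $(\eta,\xi)\mapsto(\eta+m\mathbf1,\xi)$ identifies the kernels of the two covers, and
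\[
c(N_X)=c(\widetilde X).
\]

(1) An affine $G$-map $f:X\to X'$ gives an isomorphism $X\times X'\simeq X\times\bF_2[Y']$, namely $(x,x')\mapsto(x,x'-f(x))$. Since $c(\bF_2[Y'])=0$, we get $c(\widetilde{X\times X'})=c(\widetilde X)$. By symmetry this also equals $c(\widetilde{X'})$.

(2) Apply (C4) to $\widetilde X$. The map $H_1(H,\bZ[Y])\to H_1(H,\bF_2[Y])$ is onto. So $\Sha(H)$ is the image of $H_1(H,\widetilde X)$ in $H_1(H,\bF_2)$, modulo the vertex stabilizers. This image is the kernel of the connecting map $h\mapsto hx-x\in\bF_2[Y]_H$, which is the annihilator of $\cS(H)$.
\end{proof}

Let $\Lambda=\rD_4^*$ be the lattice of the $4$-cube and $W=W(\rF_4)$ its isometry group. We recall their classical descriptions (see \cite{CS03}). The $24$ short roots fall into three {\it frames} of four orthogonal pairs, and so do the $24$ long roots. The actions on frames give a surjection $W\to S_3\times S_3$, whose kernel we call $O$. Let $\delta\in W^\vee$ be the sign of the action on the short frames.

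The stabilizer of a frame is the group of its signed permutations. In the coordinates of a short frame, $\Lambda=N_X$ and $\delta$ counts sign changes. In the coordinates of a long frame, $\Lambda$ is a rescaled $\rD_4$ and $\delta$ is the sign of the underlying permutation.

We may also identify $\Lambda$ with the Hurwitz quaternions. The rotations in $W$ are the maps $[a,b]:x\mapsto axb^{-1}$. Here $a,b$ lie in the binary octahedral group and are congruent modulo its binary tetrahedral subgroup $\Lambda^\times=Q_8\rtimes\gen\omega$, where $\omega^3=1$. We have $\delta([a,b])=0$ if and only if $a\in\Lambda^\times$. The only quaternion subgroups of order $8$ in $W$ are $Q_l=[Q_8,1]$ and $Q_r=[1,Q_8]$, and $O=Q_lQ_r$. There are three conjugacy classes of elements of order $3$. The element $[\omega,1]$ has trace $-2$. The elements $[\omega,\omega]$ and $[\omega,\omega^{-1}]$ have trace $1$, and they fix all short (resp.\ all long) frames.

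\begin{proposition}\label{twist}
If $G\leq W$ stabilizes a short or a long frame, then $c(\Lambda)=c(\Lambda\otimes\delta)$. For the group of signed permutations of $\rD_3$ we have $c(\rD_3)=c(\rD_3\otimes\sgn)$, where $\sgn$ is the sign of the underlying permutation.
\end{proposition}
\begin{proof}
Let $\Phi$ be the set of short roots, and let $L_i\simeq\bZ^{Y_i}$ $(i\in\bZ/3\bZ)$ be the lattices spanned by the short frames. These are the three lattices strictly between $\rD_4$ and $\Lambda$. Taking sums and differences of the coefficients of opposite roots identifies the kernel of $\bZ[\Phi]\to\Lambda$ with
\[
D=\Big\{(y_i,x_i)_i\ :\ y_i\in\bZ[Y_i],\ x_i\in L_i,\ y_i\equiv x_i\bmod2,\ \sum x_i=0\Big\}.
\]
The corresponding kernel $D'$ for $\Lambda\otimes\delta$ is the same group, with the action on the $x_i$ twisted by $\delta$. Define
\[
f:D\to D',\qquad(y_i,x_i)_i\mapsto\big((\deg y_i)\mathbf1-y_i,\ x_{i+1}-x_{i-1}\big)_i.
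\]
To check the congruences, write $x_{i+1}-x_{i-1}=-x_i-2x_{i-1}$. Either all $x_j$ lie in $\rD_4$, or none does. In the first case $\deg y_i$ is even and $2x_{i-1}\in2L_i$. In the second case $\deg y_i$ is odd, and all coordinates of $2x_{i-1}$ in $L_i$ are odd. So $f$ is well defined. It is equivariant, because an odd permutation of the frames reverses their cyclic order.

On each $y_i$ the eigenvalues of $f$ are $3,-1,-1,-1$, and on $(x_i)_i$ we have $f^2=-3$. Hence $\det f$ is odd.

Let $\Lambda_0$ be spanned by the stable frame. Define $D_0\subset D$ and $D_0'\subset D'$ by the conditions $y_i\in2\bZ[Y_i]$ and $x_i\in4\Lambda_0$. These sublattices have $2$-power index, and $f(D_0)\subset D_0'$. They are planar, since the $x$-part is the tensor product of a signed permutation lattice with a lattice of rank $2$. Lemma \ref{glue} gives $D\oplus D_0'\simeq D'\oplus D_0$.

By (C1), this lattice has two embeddings in permutation lattices, whose cokernels are similar to $\Lambda$ and $\Lambda\otimes\delta$. The pushout of the embeddings is an extension of each cokernel by a permutation lattice. Now (C2) gives the first assertion.

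For the second, let $G$ be the group of signed permutations of a long frame that preserve the last axis. Take invariants under the last sign change, as in the proof of Lemma \ref{fixed}.
\end{proof}

\section{Family I: reducible $2$-groups}\label{S4}

\begin{lemma}\label{squares}
Let a $2$-group $G$ act faithfully on $N=\rD_3$ or $\rD_3^*$, or faithfully and $\bQ$-reducibly on $N=\Lambda$. Then $c(N)=c(N_X)$, where $X=X_1\times X_2$ is a product of two squares on which $G$ acts faithfully.
\end{lemma}
\begin{proof}
In rank $3$ we may assume that $G$ preserves the last axis. The map
\begin{equation}\label{eqD3}
(x_1,x_2,x_3)\mapsto(x_1+x_2,\ x_1-x_2,\ 2x_3)
\end{equation}
identifies $\rD_3^*$ with $\rD_3$, and matches the stabilizers of this axis. So $N$ is the lattice of a square times a segment. By Proposition \ref{cube} we may repeat the segment.

In rank $4$, $G$ preserves a saturated sublattice $M$ of rank $2$, since its irreducible rational representations have $2$-power degree. The nonzero cosets of the plane $\rD_4/2\Lambda$ in $\Lambda/2\Lambda$ are the short frames modulo sign. Suppose that $M/2M$ is another plane. Then it meets one frame in two points, or each frame in one point. So $G$ stabilizes a short frame and is intransitive on its four axes. If instead $M/2M=\rD_4/2\Lambda$, then $M\subset\rD_4$ and $M\not\subset2\Lambda$, and the same argument applies to $\rD_4$ and the long frames.

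Either way, $G$ preserves two orthogonal planes, each spanned by two orthogonal roots of equal length. The roots in each plane form a system $\rB_2$, and the short roots in the two planes form the required frame.
\end{proof}

So let $G\leq D_4\times D_4$ act on $X=X_1\times X_2$. We call $c(N_X)$ the class of $G$. Let $z$ be the central involution of $D_4$. We denote elements of the other three cosets of $\gen z$ as follows:
\begin{itemize}
\item $t$ changes one sign, and like $z$ it is a translation of the square;
\item $s$ is a reflection in a diagonal, and these are the only nontrivial elements fixing a vertex;
\item $r$ has order $4$.
\end{itemize}
Let $d_i\in G^\vee$ record whether the coordinates of $X_i$ are exchanged, and let $\delta_i$ count the sign changes on $X_i$. Thus $(d_i,\delta_i)=(0,1),(1,0),(1,1)$ on $t,s,r$. The two coordinates of $X_i$ have characters $\alpha_i$ and $\alpha_i+\delta_i$ on $\ker d_i$. Hence
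\[
\cS(H)\text{ is spanned by }\delta_1,\ \delta_2\text{ and those }\alpha_i\text{ for which }H\leq\ker d_i.
\]

Put $z_1=(z,1)$, $z_2=(1,z)$ and $Z=\gen{z_1,z_2}$. Let $H_0=H\cap\ker d_1\cap\ker d_2$ be the group of translations in $H$. Then $\cS(H_0)=H_0^\vee$. We say that $H$ has
\begin{itemize}
\item {\it type $0$} if $d_1=d_2=0$ on $H$;
\item {\it type $1$} if exactly one of them is nonzero, in which case we number the squares so that $d_1\neq0$;
\item {\it type $2$} if $d_1=d_2\neq0$;
\item {\it type $3$} if they are independent.
\end{itemize}
The square $X_1$ is {\it redundant} if $X\sim X_2$, and likewise for $X_2$. If a square is redundant, the class is zero. A four-group is {\it bad} if its $\Sha$ is nonzero. We call $H$ {\it odd} if it contains a bad four-group, or a subgroup $C_4\times C_2$ with $\Sha=0$.

\begin{lemma}\label{types}
{\rm (1)} A group $H$ of type $1$ has nonzero class if and only if neither square is redundant, and this holds if and only if $H$ is odd. In that case $z_1\in H$. It is the only nontrivial translation in any bad four-group, and it equals $h^2$ for every $h$ of order $4$. The group $\cS(H)^\perp$ is generated by $z_1$ and the involutions outside $H_0$ that lie in no bad four-group.

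{\rm (2)} A group of type $2$ is not odd. If its class is nonzero, it contains $Z$.
\end{lemma}
\begin{proof}
In both types $X_1$ is redundant if and only if $H_0$ acts faithfully on $X_2$. A nontrivial normal subgroup of $H$ consisting of translations of $X_1$ contains $z_1$. So $X_1$ is redundant if and only if $z_1\notin H$.

(1) We have $\cS(H)^\perp=H\cap(\gen{z,s}\times1)$, and the same holds for subgroups of type $1$. By Proposition \ref{cube}, the bad four-groups are the groups $\gen{z_1,(s,u)}$ with $u\neq1$. Every subgroup $C_4\times C_2$ has $\cS^\perp=\gen{z_1}$ and $\Sha=0$, and its cube is equivalent to the one in Theorem \ref{thVK}. So odd groups have nonzero class.

Suppose that neither square is redundant. Then $z_1\in H$, and $\ker\delta_1$ acts nontrivially on $X_2$. If $H$ has elements $(s,u)$, they generate $\ker\delta_1$, so one of them has $u\neq1$. Otherwise $H$ acts on $X_1$ through $C_4$ with nontrivial kernel, and contains $C_4\times C_2$. So $H$ is odd. The remaining assertions follow from the list of bad four-groups.

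(2) The involutions outside $H_0$ have the form $(s,s)$ and fix a vertex, so no four-group is bad. Since $r$ commutes with neither $s$ nor $t$, a subgroup $C_4\times C_2$ has the form $\gen{Z,g}$. Its $\Sha$ is $Z/\gen{g^2}\neq0$. The last assertion follows from the first paragraph, applied to both squares.
\end{proof}

\begin{lemma}\label{recognize}
Let $X,X'$ be faithful actions of $G$ on products of two squares, with locally equivalent lattices and the same translation subgroup $G_0$. Suppose that, for each action, every subgroup of type $1$ containing $G_0$ is odd. Then $X\sim X'$ and $\{d_1,d_2\}=\{d_1',d_2'\}$.

The supposition holds if $Z\leq G$, if $|G_0|\geq8$, or if the class is nonzero and $[G:G_0]\leq2$.
\end{lemma}
\begin{proof}
By Lemma \ref{types}, a subgroup $H$ with $[H:G_0]=2$ has type $1$ exactly when it is odd. So these subgroups are the same for both actions, and they determine $\{d_1,d_2\}$. The same lemma gives $\cS_X(H)=\cS_{X'}(H)$ for them. Every coordinate stabilizer is one of them or is $G_0$, so $X\sim X'$. In the three listed situations, no square is redundant for such an $H$.
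\end{proof}

All faithful actions of $C_2^3$ by translations give equivalent cubes. Call their class $\tau$. It is $\Aut(C_2^3)$-invariant, so Lemma \ref{eleven} applies and $\tau\neq0$. It comes from a lattice of rank $3$, so it is faithful by Lemma \ref{fixed}.

\begin{lemma}\label{elem}
Let $G$ be elementary abelian with $|G_0|\leq4$. If its class is nonzero, it is determined by the set of bad four-groups. There are six such nonzero classes up to isomorphism of groups. We label them by $|G|$ and the number of bad four-groups:
\[
(4,1),\quad(8,0),\quad(8,1),\quad(8,2),\quad(8,3),\quad(16,6).
\]
None of them is $\tau$. So a subgroup $C_2^3$ of $D_4\times D_4$ has class $\tau$ if and only if it consists of translations.
\end{lemma}
\begin{proof}
Let the class be nonzero. On each square, $G$ acts by translations or through $\gen{z,s}$. Suppose that it induces all four translations on one square. Then it has type $1$ and order $8$, and $\cS(G)^\perp=\gen{z_1}$. Two of the four-groups containing $z_1$ are bad and the third is $G_0$. By Lemma \ref{types}(1) this determines $\cS$. This is the class $(8,2)$.

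Otherwise we can pass to an equivalent cube on which $G\leq A=\gen{z,s}\times\gen{z,s}$. The group $A$ is generated by the sign changes $\varepsilon_1,\dots,\varepsilon_4$ of a long frame. Let $\chi_1,\dots,\chi_4$ be the dual basis. Then
\[
d_1=\chi_1+\chi_2,\quad\alpha_1=\chi_1,\quad d_2=\chi_3+\chi_4,\quad\alpha_2=\chi_3,\quad\delta_1=\delta_2=0.
\]
The lattice is $\rD_4$ with a diagonal action, so we may permute the $\chi_i$. None of them vanishes on $G$, for a square with a fixed vertex is redundant. If $\chi_3=\chi_4$ on $G$, then (\ref{eqD3}) shows that the class is that of $\rD_3$ with the diagonal action $(\chi_1,\chi_2,\chi_3)$. It is then symmetric in these three characters.

If $|G|=4$, we may assume $\chi_3=\chi_4$. By Lemma \ref{types}, $G$ is bad and $\chi_1,\chi_2,\chi_3$ are its three nonzero characters. So the class is unique. This also shows that the bad four-groups of $A$ are the six groups $\gen{-\varepsilon_i,-\varepsilon_j}$. For $G=A$, their intersections give the basis $\{-\varepsilon_i\}$, hence the set $\{\chi_i\}$ and the class.

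If $|G|=8$, then $G$ is the kernel of a sum of $m=2$, $3$ or $4$ of the $\chi_i$. It contains $1$, $3$ or $0$ bad four-groups respectively.

Let $m=2$, with $\chi_3=\chi_4$. The bad group is $\ker(\chi_1+\chi_2+\chi_3)$. Exactly four unordered bases of $G^\vee$ have a given sum. They are connected by the moves $(\chi_1,\chi_2,\chi_3)\mapsto(\chi_1+\chi_3,\chi_2+\chi_3,\chi_3)$, which preserve $\cS$.

Let $m=3$, with $\chi_1+\chi_2+\chi_3=0$. The intersections of the bad groups give the basis $\{-\varepsilon_1,-\varepsilon_2,-\varepsilon_3\}$ of $G$. This determines $\{\chi_1,\chi_2,\chi_3\}$ and $\chi_4$.

Let $m=4$. The $\chi_i$ form the complement of a plane in $G^\vee$, and any two such sets share two elements. Number these $\chi_1,\chi_2$ in both sets. Then both cubes have type $2$ with the same $G_0$, so they are equivalent.

It remains to show that this last class is neither $0$ nor $\tau$. The kernel $C$ of the cover $\bZ[\Phi]\to\Lambda$ has rank $20$, its invariants have rank $6$, and every involution has trace $4$ on it. No orbit in $\Phi$ is free. So $C\otimes\bZ_2$ has no free summand, because a free saturated sublattice would split off $\bZ_2[\Phi]$.

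If the class were $\tau$, Lemma \ref{eleven} would give a permutation summand of rank $9$ with two orbits. One of them would be free. If the class were $0$, then $C\otimes\bZ_2$ would be a permutation lattice with orbits of sizes $4,4,4,4,2,2$. By the traces, the four large orbits would have distinct stabilizers. These four involutions would form a set stable under the permutations of the long frame. But $S_4$ has orbits of sizes $1$ and $6$ on the involutions of $G$.
\end{proof}

\begin{lemma}\label{dihedral}
Let $G\simeq D_4$, acting faithfully on $X_2$. If it also acts faithfully on $X_1$, its class is zero. If its class is nonzero, then either
\begin{enumerate}
\item[(a)] $d_1=0$, $\cS(G)=G^\vee$ and $\Sha(G)=0$, or
\item[(b)] $d_1=\delta_2$, $\delta_1=0$, $\alpha_1=d_2$ and $\Sha(G)\neq0$.
\end{enumerate}
In both cases $\ker\delta_2$ is the only bad four-group.
\end{lemma}
\begin{proof}
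Suppose both actions are faithful. If they are isomorphic, a square is redundant. Otherwise $G=\gen{(s,t),(t,s)}$. In suitable coordinates, an orbit of vertices consists of $\pm\frac12$ times $(1,1,1,1)$, $(1,1,-1,1)$, $(-1,1,1,1)$ and $(1,-1,-1,1)$. Up to sign this is a basis of $N_X$, so $N_X$ is planar.

Now let $G$ act on $X_1$ through $G/[G,G]$, with no square redundant. Recall that $G^\vee=\gen{d_2,\delta_2}$. If $d_1=0$, then $\cS(G)\neq\gen{\delta_2}$, which is (a). If $d_1\neq0$, then $\delta_1=0$ and $\alpha_1$ extends to a character of $G$ outside $\gen{d_1,\delta_2}$. This forces (b). The values of $\Sha$ follow from Proposition \ref{cube}.
\end{proof}

\begin{proposition}\label{propI}
Let $X,X'$ be faithful actions of $G$ on products of two squares, with locally equivalent lattices of nonzero class. Then $c(N_X)=c(N_{X'})$. Unless $G$ is elementary abelian with $|G_0|\leq4$, we even have $X\sim X'$ and $\{d_1,d_2\}=\{d_1',d_2'\}$.
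\end{proposition}
\begin{proof}
Suppose $|G_0|\geq8$ for one action. By Lemma \ref{elem}, $G_0$ is then the union of the subgroups $C_2^3$ of class $\tau$, for both actions. So Lemma \ref{recognize} applies.

Now let $|G_0|\leq4$ for both actions, so that $|G|\leq16$. The group $G$ is not cyclic, by Lemma \ref{types}. It is not $Q_8$, which does not embed in $D_4\times D_4$. Lemmas \ref{elem} and \ref{dihedral} settle the elementary abelian groups and $D_4$. Three cases remain.

{\it Case $1$: $G\simeq C_4\times C_2$.} We may assume that $G$ acts on $X_2$ through $C_4$, so $d_2=\delta_2$. If $G$ had type $3$, it would act on $X_1$ through $\gen{z,s}$. Then $\alpha_1$ would extend to an element of $G^\vee=\gen{d_1,\delta_2}$, and $X_1$ would be redundant. So $G_0$ is the four-group of $G$, and Lemma \ref{recognize} applies.

{\it Case $2$: $|G|=16$, and $G_0=Z$ for both actions.} Unless $G\simeq C_4\times C_2^2$, the group $Z$ is generated by the central involutions of $G$. In the remaining case we may write $G=\gen{z,s}\times\gen r$. Its subgroups $C_4\times C_2$ are $\ker d_1$, of type $1$, the group $\ker(d_1+d_2)$, of type $2$, and four groups for which $X_1$ is redundant. So $Z$ is the four-group in the only one with $\Sha\neq0$. Again Lemma \ref{recognize} applies.

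{\it Case $3$: $|G|=16$ and $G_0\neq Z$ for $X$.} Here $G$ has type $3$, and we may assume $\delta_2\neq0$ on $G_0$. Taking commutators gives $z_2\in G_0$, so $z_1\notin G$. The square of an element $(r,*)$ is $z_1$ or $z_1z_2$, so $G$ has no such element. Hence $G$ acts on $X_1$ through $\gen{z,s}$, we have $G\simeq D_4\times C_2$, and $G^\vee=\gen{d_1,d_2,\delta_2}$. As $X_1$ is not redundant, $\alpha_1\equiv d_2$ modulo $\delta_2$.

The subgroups $C_2^3$ of $G$ are $\ker d_2$ and $\ker\delta_2$. The first has zero class. The second has class $(8,3)$, with characters $d_2,\ d_1+d_2,\ \chi_3,\ \chi_4$, where $d_2+\chi_3+\chi_4=0$. A group of order $8$ containing $Z$ has type at most $2$, and so has at most two bad four-groups. Therefore $X'$ also falls under Case 3, with the same $d_2$ and $\delta_2$.

By the case $m=3$ of Lemma \ref{elem}, the bad four-groups determine $d_1+d_2$ and $\{\chi_3,\chi_4\}$ on $\ker\delta_2$. So they determine $d_1$ and $\alpha_2$ modulo $\delta_2$. Finally, $\ker d_1$ and $\ker(d_1+\delta_2)$ fall under (a) and (b) of Lemma \ref{dihedral} respectively, so $d_1=d_1'$. Thus $\cS_X=\cS_{X'}$.
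\end{proof}

\begin{corollary}\label{countI}
Up to isomorphism of groups, the subgroups of $D_4\times D_4$ give $38$ nonzero classes. Six of them come from lattices of rank $3$.
\end{corollary}
\begin{proof}
{\it Type $0$} gives $2$ classes, for $C_2^3$ and $C_2^4$.

{\it Type $1$.} The image of $G$ on $X_1$ is $\gen{z,s}$, $C_4$ or $D_4$. We may replace $X_2$ by $m=1$ or $2$ segments whose characters form a basis of $\cS(G)/\gen{\delta_1}$. Since $z_1\in G$, the only further datum is whether $d_1\in\cS(G)$. This always holds for $C_4$. We get $(2+1+2)\cdot2=10$ classes.

{\it Type $2$.} The group contains $Z$, so it is given by the relations among $d_1,\delta_1,\delta_2$. An invertible linear substitution in $(\alpha_1,\alpha_2)$ gives an equivalent cube. So the data are the dimension of $\cS(G)=\gen{\delta_1,\delta_2}$ and whether it contains $d_1$. We get $5$ classes. They are nonzero, since for $g\notin G_0$ the group $\gen{Z,g}$ has class $(8,0)$ or has $\Sha\neq0$.

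{\it Type $3$ with $Z\leq G$.} These groups are odd. They correspond to the subspaces of $(D_4\times D_4)/Z=\bF_2^4$ on which $d_1,d_2$ are independent. There are $1+12+16$ such subspaces, and $1+2+4$ of them are stable under the exchange of the squares. This gives $18$ groups. The subspace can be recovered from the class. Indeed, Lemmas \ref{types} and \ref{recognize} recover the pairs $(d_i,z_i)$, and the formula $g^2=\prod_iz_i^{d_i(g)\delta_i(g)}$ then recovers $\delta_i$.

{\it Type $3$ with $Z\not\leq G$.} Here $|G_0|\leq4$, since a normal subgroup of $G$ of index at most $2$ in the full translation group contains $Z$. The proof above gives $3$ new classes: $(8,3)$, Lemma \ref{dihedral}(b) and Case 3.

By Proposition \ref{propI} and Lemma \ref{elem}, these $2+10+5+18+3=38$ classes are distinct. Rank $3$ gives $\tau$ and the five classes of type $1$ with $m=1$.
\end{proof}

\section{The five families and the splitting field}\label{S5}

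\begin{proposition}\label{families}
Let $G$ act faithfully on an indecomposable lattice $N$ of rank at most $4$, with $c(N)\neq0$. Then one of the following holds.
\begin{enumerate}
\item[I.] $G$ is a $\bQ$-reducible $2$-group, and $N$ is $\rD_3$, $\rD_3^*$ or $\Lambda$.
\item[II.] $G$ has a normal subgroup $A_4$. Either $N$ is $\rD_3$ or $\rD_3^*$, or $N=\Lambda$ and $G$ preserves the line of a root.
\item[III.] $G$ has a normal subgroup $C_3^2$.
\item[IV.] $c(N)$ is invertible.
\item[V.] $N=\Lambda$, and $G$ is a $\bQ$-irreducible $2$-group or contains $Q_8$.
\end{enumerate}
If $c(N)$ is not invertible at $2$, then $N$ is $\rD_3$, $\rD_3^*$ or $\Lambda$.
\end{proposition}
\begin{proof}
We go through Theorem \ref{thDade}, using (C3). The lattices $\bZ^n$ and $\rA_2\oplus\rA_2$ are planar. The lattices $\rA_4$ and $\rA_4^*$ are $2$-adic summands of a signed permutation lattice, and the Sylow subgroups for odd primes are cyclic. This gives IV.

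Suppose that $G$ normalizes a group of isometries which is either $C_3^2$, or a $C_3$ with nonzero fixed vectors. The isotypic sublattices then span a planar sublattice of odd index. So $c(N)$ is invertible at $2$. This applies to $\rA_2\otimes\rA_2$, whose isometry group has a normal Sylow subgroup $C_3^2$, and gives III or IV. It also applies in rank $3$ unless I or II holds, and gives IV.

Finally let $N=\Lambda$. We may assume that $G$ contains no $Q_8$ and has a Sylow $3$-subgroup $R\neq1$. Put $O_G=G\cap O$. Then $O_GR\lhd G$.

Suppose that $V=[O_G,R]\neq1$. An element $[\omega,1]$ of $G$ centralizes $O_G$, since otherwise its commutators with $O_G$ generate $Q_l$. So $R$ is generated by one element of trace $1$, and this element fixes no nonzero vector of $O/\{\pm1\}$. As $G$ contains no $Q_8$, the group $V$ is a four-group, and $VR\simeq A_4$ is normal in $G$. It fixes exactly one line. The pointwise stabilizer of this line is a parabolic subgroup containing $A_4$, so it has type $\rB_3$ or $\rC_3$. The line is therefore spanned by a root, which gives II.

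Otherwise $R\lhd G$. If $R$ has an element of trace $1$, the second paragraph gives III or IV. If not, we may take $R=\gen{[\omega,1]}$. A Sylow $2$-subgroup of its normalizer is semidihedral of order $16$ with centre $\{\pm1\}$. So a Sylow $2$-subgroup of $G$ is cyclic or lies in a $D_4$ with centre $\{\pm1\}$. This $D_4$ has zero class by Lemma \ref{dihedral}, and we get IV.
\end{proof}

\begin{proposition}\label{faithful}
Let $G$ act faithfully on $N$ with $c(N)\neq0$, where $N=\Lambda$ or $N$ is indecomposable of rank at most $4$. Then $c(N)$ is faithful.
\end{proposition}
\begin{proof}
Otherwise $c(N)=c(N^U)$ for some $1\neq U\lhd G$, by Lemma \ref{fixed}. Then $N^U$ has rank $3$, $N$ has rank $4$, and $U$ is generated by a reflection. The Sylow subgroups of $G$ for odd primes are cyclic. By Theorem \ref{thVK}, $c(N)$ is not invertible at $2$. So $N=\Lambda$, and the class is nonzero on a Sylow $2$-subgroup $S$.

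Let $v$ be the root of the reflection. If $v$ is short, then $N^U=\bZ^3$ is planar, a contradiction. So $v$ is long, and $S=S_v\times U$ with $S_v$ the stabilizer of $v$. In an $S$-stable short frame we can write $v=e_1+e_2$. Then $S_v$ fixes the vertex $v/2$ of the first square, which is therefore redundant. So the class vanishes on $S_v$. It is inflated from $S/U\simeq S_v$, so it vanishes on $S$. This is again a contradiction.
\end{proof}

\section{Family II: the groups $A_4\times E$ and $S_4\times E$}\label{S6}

Conjugation on the normal subgroup $A_4$ gives a map $\pi:G\to S_4$. Let $E=\ker\pi$, let $V$ be the four-group in $A_4$, and let $\sgn\in G^\vee$ be the sign of $\pi$. View $S_4$ as the group of signed permutations of three coordinates with an even number of sign changes. Then $G$ acts on the first three coordinates by $\pi\otimes\chi$, and on the fourth, if present, by $\eta$. Here $\chi,\eta\in G^\vee$, and $(\chi,\eta)$ embeds $E$ in $\bF_2^2$. There are three kinds of lattices:
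\[
\text{(a) }\rD_4^*(\chi,\eta),\qquad\text{(b) }\rD_3(\chi),\qquad\text{(c) }\rD_4(\chi,\eta).
\]
The kinds (a) and (c) come from a short and a long root. We include $\rD_3^*(\chi)$ in (a), with $\eta=0$, since adding a trivial segment does not change the class. The Sylow $3$-subgroup is cyclic, so outside family IV a nonzero class is nonzero on a Sylow $2$-subgroup $S$.

\begin{proposition}\label{propII}
The class is nonzero on $S$ exactly in the following cases: {\rm (a)} with $\gen{\chi,\eta}\neq0$, {\rm (b)} always, and {\rm (c)} with $\eta\notin\gen\sgn$. For two such $G$-lattices, local equivalence and equality of classes are both equivalent to having the same kind and the same datum:
\begin{enumerate}
\item[(a)] the subgroup $\gen{\chi,\eta}$ of $G^\vee$;
\item[(b)] $\chi$ modulo $\sgn$;
\item[(c)] $(\chi,\eta)$ modulo $(\sgn,\sgn)$.
\end{enumerate}
There are $17$ weak classes, and $7$ of them come from rank $3$.
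\end{proposition}
\begin{proof}
As an affine space, the $3$-cube is the product of the plane formed by its four diagonals, on which $G$ acts through $\pi$, and a segment with character $\chi$. So in kind (a) the datum determines the class, by Proposition \ref{cube}. In kinds (b) and (c) it does so by Proposition \ref{twist}.

The group $S$ acts on two squares, the first in the plane of the first two coordinates. In kind (a) the second square is a product of segments with characters $\delta_1+\chi$ and $\eta$. It is redundant if $\chi=\eta=0$. In kind (c) we have $\delta_1=\sgn$, and the diagonals of the second square have characters $d_1+\chi$ and $\eta$. It is redundant if $\eta\in\gen\sgn$. In kind (c) we also obtain
\begin{equation}\label{eqd}
d_1+d_2=\chi+\eta\quad\text{on }S.
\end{equation}

In the remaining cases we restrict to $V\times E$.
\begin{itemize}
\item In kind (b), $V$ is bad.
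\item In kind (c), $V$ is not bad, and $V\times E$ has class $(8,3)$, $(8,0)$ or $(16,6)$. These occur according as $\chi|_E$ is zero, equal to $\eta|_E$, or independent of it. No subgroup has class $\tau$.
\item In kind (a), $V\times E$ acts by translations. If $E\neq1$, it has a subgroup of class $\tau$. If $E=1$, its class is zero, and $S$ falls under Lemma \ref{dihedral}(a).
\end{itemize}
This proves the first assertion, and shows that locally equivalent lattices have the same kind.

We now recover the datum. In kind (b), $|E|\leq2$ and $\chi$ is faithful on $E$, which determines $\chi$ modulo $\sgn$.

In kind (a) with $\sgn=0$ we have $\gen{\chi,\eta}=G^\vee$. If $\sgn\neq0$, then $S$ is nonabelian, and Proposition \ref{propI} recovers $\cS(S)=\gen{\delta_1,\chi,\eta}$. The characters in it that vanish on $V$ form $\gen{\chi,\eta}$.

In kind (c) with $|E|=2$, the list above determines $\chi|_E$ and $\eta|_E$. If $|E|=4$, the bad four-groups determine the four coordinate characters of $V\times E$. The one that vanishes on $V$ is $\eta$, and the others restrict to $\chi$ on $E$. So $\chi$ and $\eta$ are each known modulo $\sgn$. If $\sgn\neq0$, then Proposition \ref{propI} and (\ref{eqd}) determine $\chi+\eta$.

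It remains to count the data up to isomorphism, using $G^\vee=\gen{\sgn,\chi,\eta}$. In kind (a) the datum has dimension $1$ or $2$, and $\sgn$ is zero, a nonzero element of it, or outside it. This gives $6$ classes, $3$ of them from rank $3$. In kind (b) there is one class for each of the $4$ groups. In kind (c), either $\chi\notin\gen{\sgn,\eta}$ or we can normalize $\chi\in\{0,\eta,\eta+\sgn\}$. This gives $3$ classes with $\sgn=0$ and $4$ with $\sgn\neq0$.
\end{proof}

\section{Families III and IV: the odd primes}\label{S7}

Let $G$ have a normal subgroup $R\simeq C_3^2$, and let $c(N)\neq0$. Then $N\otimes\bQ$ is a sum of two planes, on which $R$ acts with different kernels. Let $N_0=L_1\oplus L_2$ be the sum of the intersections of $N$ with these planes. It is planar, so $N\neq N_0$.

The quotient $N/N_0$ is isomorphic to ${\rm pr}_i(N)/L_i$ for both $i$. So both kernels act trivially on it, and it is a cyclic $\bZ[\zeta_3]$-module killed by $1-\zeta_3$. Thus it has order $3$, and $N$ is the lattice of Lemma \ref{eleven}. Let $\chi\in G^\vee$ give the action on $N/N_0$. The normalizer of $R$ in $\GL(N)$ is $R\rtimes(D_4\times\{\pm1\})$, where $D_4$ is the monomial subgroup of $\GL(2,\bF_3)$ and $\chi$ is the projection to $\{\pm1\}$.

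\begin{proposition}\label{propIII}
For two $G$-lattices of family {\rm III}, local equivalence and equality of classes are both equivalent to $\chi=\chi'$. There are $19$ weak classes.
\end{proposition}
\begin{proof}
We first show that $\chi$ determines the class. This part needs only $R$ to act faithfully. Let $\Omega$ be the set of nine shortest vectors in a nonzero coset of $N_0$. Under the action twisted by $\chi$, it is the $G$-set $G/S$, where $S$ is a Sylow $2$-subgroup.

The minimal vectors of $L_1$ and $L_2$ give a cover of $N_0$. Together with $\Omega\sqcup-\Omega$ they give a cover of $N$. Indeed, a subgroup fixing a vector outside $N_0$ is a $2$-group in $\ker\chi$, and so fixes a point of $\Omega$. The kernel $C$ fits into an exact sequence
\[
0\to Q\to C\to I\to0,\qquad I=\ker\big(\bZ[\Omega\sqcup-\Omega]\to N/N_0\big).
\]
Here $Q$ is similar to $0$, and $I$ depends only on $G$ and $\chi$.

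We claim that $C$ is flabby. By (C3) it suffices to show $\Sha(R)=0$. The connecting map $H_1(R,\bF_3)=R\to(N_0)_R$, $g\mapsto gx-x$, is injective. So $H_1(R,N_0)\to H_1(R,N)$ is onto, and the claim follows from (C4) and $c(N_0)=0$.

If $\chi=\chi'$, the fibre product $C\times_IC'$ is an extension of $C$ by $Q'$ and of $C'$ by $Q$. Both extensions split, because $C$ and $C'$ are flabby. Hence $c(N)=c(N')$. In particular $c(N)|_R$ is $\Aut(R)$-invariant, and Lemma \ref{eleven} applies.

Conversely let $c(N)=c(N')$ and put $\psi=\chi+\chi'$. By the first part, $c(N)=c(N\otimes\psi)$. An indecomposable $\bZ_3[G]$-lattice restricts to a sum of conjugate indecomposable $\bZ_3[R]$-lattices, since $R$ is a normal Sylow subgroup. Let $C_0$ be the sum of the indecomposable summands of $C\otimes\bZ_3$ that are not permutation lattices for $R$. It depends only on the class, and it has rank $11$.

Over $\bZ_3$, twisting by $\psi$ is a direct summand of tensoring with $\bZ_3[G/\ker\psi]$, and the latter preserves covers. So the lattice attached to $N\otimes\psi$ is $C_0\otimes\psi$. Thus $C_0\simeq C_0\otimes\psi$. The rank is odd, so comparing determinants gives $\psi=0$.

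It follows that the weak class on $R\gen g$ detects whether $\chi(g)=0$. So local equivalence implies $\chi=\chi'$.

The weak classes correspond to the subgroups of $D_4\times\{\pm1\}$ up to conjugacy by $\GL(2,\bF_3)$. The image in $D_4$ is trivial, the centre, a reflection group of order $2$, $C_4$, $C_2^2$ or $D_4$. Each image gives one subgroup containing $\{\pm1\}$. It also gives $1,2,2,2,3,3$ classes of graphs of characters respectively. The total is $6+13=19$.
\end{proof}

Let $J\simeq C_3\rtimes C_8$ be the subgroup of $W$ generated by $[\omega,1]$ and $h=[a,b]$, where $a$ inverts $\omega$ and $b$ has order $8$. Let $F_{20}\leq S_5$ be the Frobenius group.

\begin{proposition}\label{propIV}
Family {\rm IV} consists of $J$ acting on $\Lambda$, and the six subgroups of $S_5\times\{\pm1\}$ with image $F_{20}$ or $S_5$, acting on $\rA_4$. Two $G$-lattices of this family with equal classes are isomorphic. For the six groups, local equivalence already implies isomorphism. For $J$ there are two lattices, $\Lambda$ and $\Lambda\otimes\delta$.
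\end{proposition}
\begin{proof}
These seven classes are invertible by (C3). Once we show that they are nonzero, Theorem \ref{thHY} says that there are no others.

For the six groups, the map to $S_5$ is determined by $G$ up to conjugacy, and $N=\rA_4\otimes\chi$. Let $R$ have order $5$, and let $g$ be an element of order $4$ normalizing it. We have $N_R\simeq R\otimes\chi$. So the Brauer character of $g$ is $\pm\sqrt{-1}$, and it changes sign with $\chi(g)$. By Lemma \ref{brauer}, the class on $R\gen g\simeq F_{20}$ is nonzero and determines $\chi(g)$. The weak class does too, because automorphisms of $F_{20}$ fix its quadratic characters. The elements $g$ generate $G$, so $\chi$ is determined.

For $J$, let $R=\gen{[\omega,1]}$. Then $N_R=\bF_3^2$ and $h^4=-1$. So the Brauer character of $h$ is $\pm\sqrt{-2}$, and twisting by $\delta$ changes its sign. Hence $c(\Lambda)$ and $c(\Lambda\otimes\delta)$ are distinct and nonzero. Under the centralizer of $R$, the six possible $a$ form two opposite orbits, and so do the twelve possible $b$. So every element of order $8$ in $W$ that normalizes $R$ is conjugate under this centralizer to $h$ or $-h$. This leaves only the two stated lattices.
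\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Let $\psi$ be the twisting character. Proposition \ref{propIV} gives $T\not\approx T'$. It also shows that the invertible class $c(N)$ vanishes on $\ker\psi$. So the induced lattice $N\otimes P$, where $P=\bZ[G/\ker\psi]$, has zero class.

For the six groups, $N\oplus(\bZ\otimes\chi)$ has index $5$ in $\bZ^5\otimes\chi$, and $\bZ\oplus(\bZ\otimes\psi)$ has index $2$ in $P$. Apply Lemma \ref{glue} to the four tensor products. All summands not involving $N$ are planar. Hence $c(N)+c(N\otimes\psi)=c(N\otimes P)=0$.

For $J$, consider $0\to N\otimes\psi\to N\otimes P\to N\to0$. No nontrivial subgroup has nonzero invariants in these lattices, so free presentations are covers. The horseshoe lemma gives an exact sequence of their kernels. It splits, being an extension of an invertible lattice by a coflabby one. We get the same equality.
\end{proof}

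\section{Family V: irreducible subgroups of $W(\rF_4)$}\label{S8}

In this section $N,N'$ are $G$-lattices of family V, given by embeddings $\rho,\rho':G\to W$. Both images contain $-1$.

\begin{proposition}\label{V2}
If $G$ is a $2$-group and $N,N'$ are locally equivalent, then $N'\simeq N$ or $N'\simeq N\otimes\delta$.
\end{proposition}
\begin{proof}
The group $G$ stabilizes a short frame, and it is transitive on the coordinates by irreducibility. So the cube is determined by a subgroup $G_y$ of index $4$ and a character $\alpha_y$ with $\alpha_y(-1)\neq0$.

Suppose that $G$ has no normal four-group. Then it is cyclic, dihedral, semidihedral or quaternion \cite[Theorem 5.4.10]{Gor68}. Being an irreducible subgroup of $W$, it is $C_8$, $D_8$, $Q_8$ or semidihedral of order $16$. In the first two cases $N\simeq\bZ[\zeta_8]$ and $G$ permutes the roots of unity, so the class is zero. In the last two cases the pair $(G_y,\alpha_y)$ is unique up to conjugacy, so $N'\simeq N$.

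Otherwise let $Z=\gen{-1,z_1}$ be a normal four-group. The centre of $G$ is cyclic, so $G$ exchanges the two eigenplanes of $z_1$. An involution of $W$ is a product of reflections in orthogonal roots. So the roots in each plane form a system $\rB_2$, or consist of one short and one long pair. In the latter case the two short pairs would span an invariant plane. Hence, for both $\rho$ and $\rho'$, there is a $G$-stable short frame in which $Z$ is the group $\gen{z_1,z_2}$ of Section \ref{S4}. Its centralizer $G_1$ acts on two squares.

By Lemma \ref{elem}, an element $g\in G_1\setminus Z$ is a translation if and only if $\gen{Z,g}$ has class $\tau$. So Lemma \ref{recognize} applies to $G_1$. It gives a common coordinate stabilizer $H$ for the two cubes, with $\alpha'\in\cS_X(H)$.

Thus $\alpha'$ is the character of an $H$-stable set of coordinates of $X$. This set has odd size, since $\alpha'(-1)\neq0$. So it is a single coordinate $y$ or its complement, and $G_y=H$. This means $\alpha'=\alpha_y$ or $\alpha'=\alpha_y+\delta$.
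\end{proof}

\begin{lemma}\label{F4}
Let $C$ be the kernel of a cover of the $W$-lattice $\Lambda$. Then $\Sha(Q_l)\simeq\bF_2^2$, and the $Q_l$-endomorphisms of $C$ act on it through a field $\bF_4$. The elements $[1,b]$ act through an isomorphism $\Lambda^\times/Q_8\simeq\bF_4^\times$.
\end{lemma}
\begin{proof}
Proposition \ref{cube} gives $\Sha(Q_l)\simeq Q_l/\{\pm1\}$. The generators $1,\omega$ give a cover $\bZ[Q_l]^2\to\Lambda$, so $\Sha(Q_l)=H_1(Q_l,\Lambda)$. The element $[1,\omega]$ satisfies $1+x+x^2=0$ on $\Lambda$, so it generates a field $\bF_4$ of endomorphisms of $\Sha(Q_l)$.

The kernel of this small cover contains the quaternion representation once, and that representation is irreducible over $\bQ_2$. So $-1$ acts trivially on all but one of its indecomposable $2$-adic summands. Those summands are permutation lattices, because the fixed lattice of $-1$ in the kernel is the same as in $\bZ[Q_l]^2$. Hence just one indecomposable summand of $C\otimes\bZ_2$ contributes to $\Sha(Q_l)$.

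The image of ${\rm End}_{Q_l}(C)$ in $M_2(\bF_2)$ is therefore a local ring. It contains $\bF_4$, so it equals $\bF_4$. The last assertion follows.
\end{proof}

Call $G$ {\it special} if $3$ divides $|G|$, $G$ has exactly one subgroup $Q_8$, and a Sylow $3$-subgroup centralizes it. Up to conjugacy the special groups are $Q_l\times\gen{[1,\omega]}$ and its extension by one element $[a,b]$ with $b$ inverting $\omega$. A special group has an automorphism $\sigma$ which inverts its normal subgroup $C_3$ and fixes a Sylow $2$-subgroup pointwise.

\begin{proposition}\label{V3}
If $c(N)=c(N')$, then $N'\simeq N$ or $N\otimes\delta$. The same holds for locally equivalent lattices if $G$ is not special. If $G$ is special, then $N^\sigma$ is locally equivalent to $N$, and neither $N^\sigma$ nor $N^\sigma\otimes\delta$ has the class of $N$. These two are the only further possibilities for a locally equivalent lattice.
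\end{proposition}
\begin{proof}
Let $N,N'$ be locally equivalent. By Proposition \ref{V2} we may assume that $G$ contains $Q_8$ and has a Sylow $3$-subgroup $R\neq1$. The same proposition applies to a Sylow $2$-subgroup $S$. It gives an automorphism $u$ of $\Lambda$ and an $m\in\{0,1\}$ such that $u$ conjugates $\rho'|_S$ to $(\rho\otimes m\delta)|_S$.

Suppose that $G$ has two subgroups $Q_8$. They generate a normal subgroup that both embeddings map onto $O$. After conjugating by $u$, we have $\rho'=\rho\otimes m\delta$ on $S$. As $O$ is absolutely irreducible, Schur's lemma shows that the two sides differ on $G$ by a quadratic character. This character vanishes on $S$, so it is zero.

Now let $Q$ be the only subgroup $Q_8$. After conjugating in $W$, we may assume $\rho|_Q=\rho'|_Q$ with image $Q_l$. For $g\in R$ we can then write $\rho(g)=[a_g,b_g]$ and $\rho'(g)=[a_g,b_g']$, with all entries of odd order. Consider the condition
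\begin{equation}\label{eqb}
b_g\equiv b_g'\bmod Q_8\quad\text{for all }g\in R.
\end{equation}

{\it Step $1$: equality of classes implies $(\ref{eqb})$.} A similarity induces an automorphism of $\Sha(Q)$ that conjugates the action of $\rho(g)$ to that of $\rho'(g)$. By Lemma \ref{F4} this automorphism lies in $\bF_4^\times$. So does the action of $\rho(g)$, since it has odd order in $\GL(2,\bF_2)$. Hence $\rho(g)$ and $\rho'(g)$ act alike, and Lemma \ref{F4} gives (\ref{eqb}).

{\it Step $2$: if $G$ is not special, local equivalence implies $(\ref{eqb})$.} The elements $g$ with $a_g\neq1$ generate $R$. For such a $g$, the three possibilities $b_g\equiv1,a_g,a_g^{-1}$ correspond to the three conjugacy classes of elements of order $3$ in $W$. All subgroups of order $3$ in $Q\gen g$ are conjugate. So Step 1, applied to $Q\gen g$, shows that the weak class on this subgroup determines the conjugacy class of $\rho(g)$.

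{\it Step $3$: $(\ref{eqb})$ implies $N'\simeq N$ or $N\otimes\delta$.} Suppose that all $b_g=1$. Then $\rho=\rho'$ on $R$, acting by left multiplications. The automorphism $u$ commutes with $Q_l$, so it is a right multiplication and commutes with $\rho(R)$. Since $G=RS$, it conjugates $\rho'$ to $\rho\otimes m\delta$.

Otherwise we may assume that the $b_g$ generate $\gen\omega$. Conjugating $\rho'$ by an element of $Q_r$ gives $\rho=\rho'$ on $QR$. The group $\rho(G)\cap O$ is $R$-stable and does not contain $Q_r$, so it equals $Q_l$. Hence $QR=\ker\delta$. If $h\in G\setminus QR$, then $\rho(h)^{-1}\rho'(h)$ centralizes $\rho(QR)$, so it is $\pm[1,\omega]^j$ for some $j$. Since $\rho(h)$ inverts $[1,\omega]$, conjugation by a power of $[1,\omega]$ achieves $\rho'(h)=\pm\rho(h)$.

Finally let $G$ be special. Every subgroup is conjugate to a $\sigma$-stable one, so $N^\sigma$ is locally equivalent to $N$. Exactly one of $\rho'$ and $\rho'\sigma$ satisfies (\ref{eqb}). Steps 1 and 3 give the remaining assertions.
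\end{proof}

\begin{proposition}\label{V4}
Let $G\leq W$ belong to family {\rm V} or equal $J$, and let $\delta\neq0$ on $G$.
\begin{enumerate}
\item If $9$ divides $|G|$, then $\Lambda$ and $\Lambda\otimes\delta$ are not locally equivalent.
\item If $G$ is conjugate to $J$, $JQ_r$, $JQ_l$ or $JO$, then they are locally equivalent and have different classes.
\item In all other cases their classes are equal.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $R$ be a Sylow $3$-subgroup. By the Frattini argument $G=(G\cap O)N_G(R)$, so $\delta\neq0$ on $N_G(R)$. If $|R|=9$, then the lattices in the two planes of $R$ span a sublattice of index $3$ in $\Lambda$. Twisting adds $\delta$ to the character $\chi$ of $N_G(R)$. So Proposition \ref{propIII} gives (1).

If $R$ is trivial or is generated by an element of trace $1$, then $G$ stabilizes a frame, and Proposition \ref{twist} applies.

There remains $R=\gen{[\omega,1]}$. By coprime action, a nontrivial $R$-stable subgroup of $O$ is the product of $\{\pm1\}$ or $Q_l$ with a group $[1,B]$, where $\{\pm1\}\leq B\leq Q_8$. Take $B$ for the subgroup $G\cap O$. Choose $h=[a,b]\in N_G(R)$ with $\delta(h)\neq0$. Then $a$ inverts $\omega$, the order of $b$ is $4$ or $8$, and $G=(G\cap O)R\gen h$.

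Suppose that $b$ has order $4$ for every choice of $h$. Then $B\neq Q_8$, since $bQ_8$ has elements of order $8$. We may take $b=(j+k)/\sqrt2$, and then $B\leq\gen i$. Conjugation by $[1,i]$ fixes $\ker\delta$ pointwise and sends $h$ to $-h$. So $\Lambda\otimes\delta\simeq\Lambda$.

Otherwise $G$ contains $J$ and is one of the four groups in (2). The two classes differ on $J$, by Proposition \ref{propIV}. Let $H\leq G$. If $-1\in H$, the two actions of $H$ have the same image in $W$, so they are weakly equivalent. If $H$ is a $2$-group, Proposition \ref{twist} applies. In the remaining case $H\cap O=1$, so $H$ is $C_3$ or $S_3$. Both classes are then invertible, and they vanish by Proposition \ref{propIV}.
\end{proof}

\section{Proofs of Theorems \ref{main1}, \ref{main2} and \ref{main4}}\label{S9}

The family of a lattice depends only on the abstract group $G$. Indeed, a faithful reducible representation of a $2$-group with cyclic centre has a faithful constituent of degree at most $2$, so the group embeds in $D_4$. This separates I from the $2$-groups in V. The other groups in V contain $Q_8$, while those in II, III and IV do not. Sections \ref{S6} and \ref{S7} show that these last three families have no group in common.

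\begin{proof}[Proof of Theorem \ref{main1}]
A decomposable lattice of rank at most $4$ has zero class or the class of an indecomposable summand of rank $3$. Conversely, every class of rank $3$ occurs in rank $4$. By Proposition \ref{faithful}, we must count the classes in the five families up to isomorphism of groups. Corollary \ref{countI} and Propositions \ref{propII}, \ref{propIII} and \ref{propIV} give $38$, $17$, $19$ and $7$ classes, of which $6+7=13$ come from rank $3$.

In family V we have $-1\in G$, so twisting by $\delta$ does not change the subgroup of $W$. By Proposition \ref{V3}, the weak classes correspond to the conjugacy classes of these groups in $\GL(4,\bZ)$. They are exactly the irreducible subgroups of $W$ with noninvertible class, since the normalizer of $C_3^2$ in $W$ is reducible. Theorem \ref{thHY} gives $47$ of them. The total is $38+17+19+7+47=128$.
\end{proof}

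Table 2 lists the classes in dimension $3$, with the number $\lambda$ of data on a fixed group. The first six rows are the classes of Corollary \ref{countI}, and the others come from Proposition \ref{propII}. The rows are numbered as in \cite[Table 2]{HY}.

\begin{center}\small
Table 2: the weak classes in dimension $3$\\[1mm]
\begin{tabular}{cllc|cllc}
 & $G$ & Class & $\lambda$ & & $G$ & Class & $\lambda$\\\hline
1 & $C_2^2$ & $(4,1)$ & 1 & 8 & $A_4\times C_2$ & $\rD_3$ & 1\\
2 & $C_2^3$ & $(8,1)$ & 7 & 9 & $A_4\times C_2$ & $\rD_3^*$ & 1\\
3 & $C_2^3$ & $\tau$ & 1 & 10 & $S_4$ & $\rD_3$ & 1\\
4 & $C_4\times C_2$ & type 1 & 1 & 11 & $S_4$ & $\rD_3^*(\sgn)$ & 1\\
5 & $D_4$ & type 1 & 2 & 12 & $S_4\times C_2$ & $\rD_3$ & 1\\
6 & $D_4\times C_2$ & type 1, $d_1\notin\cS(G)$ & 4 & 13 & $S_4\times C_2$ & $\rD_3^*$ & 2\\
7 & $A_4$ & $\rD_3$ & 1 & & & &
\end{tabular}
\end{center}

\begin{proof}[Proof of Theorem \ref{main2}]
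Suppose $T\approx T'$. Their common class for $\Gal(LL'/k)$ has a unique faithful quotient. By Proposition \ref{faithful} this quotient is both $\Gal(L/k)$ and $\Gal(L'/k)$. So $L=L'$, and (2) follows by restriction.

Clearly $(2)\Rightarrow(3)$. Under (3), the case $K=k$ gives an automorphism of $G$ that carries one class to the other. So both classes are nonzero on the same number of subgroups. By (3) they are then nonzero on the same subgroups, and (2) holds.

Propositions \ref{propI}, \ref{propII}, \ref{propIII}, \ref{propIV}, \ref{V3} and \ref{V4} give $(2)\Rightarrow(1)$, except for the special groups and the groups in Proposition \ref{V4}(2). The larger special group is conjugate to $JQ_r$. So the exceptions are
\[
J,\qquad Q_8\times C_3,\qquad JQ_r,\qquad JQ_l,\qquad JO,
\]
of orders $24,24,48,96,192$. The lattices locally equivalent to $N$ are obtained by applying $\sigma$, for the second and third groups, and by twisting by $\delta$, for all but the second. They have pairwise different classes.

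The twist is detected by $N/3N$, through the Brauer character in Proposition \ref{propIV}. It does not change $N/2N$. The automorphism $\sigma$ is detected by $N/2N$, as follows. Left multiplication by $i-1$, $j-1$ and $k-1$ gives the three nonzero $\bF_4$-linear maps $\Lambda/(1+i)\Lambda\to(1+i)\Lambda/2\Lambda$. Composition with $[1,\omega]$ permutes them cyclically, and $\sigma$ reverses this cyclic order.

In dimension $3$ it remains to separate the data in rows $2$, $5$, $6$ and $13$ of Table 2 by subgroups of index $2$. In rows $2$ and $5$ the datum is the bad four-group, which has index $2$. In row $6$, the subgroup of class $\tau$ is $\ker d_1$, and the other subgroup $C_2^3$ is $\ker\delta_1$. A character $\beta\notin\gen{d_1,\delta_1}$ lies in $\cS(G)$ exactly when the class vanishes on $\ker\beta$, by Lemma \ref{dihedral}. In row $13$, the class is nonzero on a Sylow $2$-subgroup of $\ker(\chi+\sgn)$, and zero on one of $\ker\chi$.
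\end{proof}

\begin{proof}[Proof of Theorem \ref{main4} and Corollary \ref{cor}]
The class of $T$ is inflated from a faithful class of $\Gal(L''/k)$, for a unique field $L''\subset L$. Choose an indecomposable faithful $G$-lattice $N$ of rank $3$ or $4$ in the weak class of $T$. By Proposition \ref{faithful}, some isomorphism $\Gal(L''/k)\simeq G$ matches the two classes. Through it, $N$ defines a torus $T''$ with $T''\approx T$. Two isomorphisms $\Gal(L''/k)\simeq G$ give the same class exactly when they differ by an automorphism of $G$ fixing $c(N)$. Sections \ref{S4} and \ref{S6}--\ref{S8} describe these automorphisms.
\end{proof}

For example, let $G=C_2^4$. The classes of type $1$ correspond to a nonzero $d_1\in G^\vee$ and a plane $\cS(G)$ not containing it, so $\lambda=15\cdot28=420$. The classes $(16,6)$ correspond to the unordered bases of $G^\vee$, so $\lambda=840$. These are the two largest values in \cite[Table 4]{HY}.

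\end{document}
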